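\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\nb}[1]{\|#1\|_{\mathrm{b}}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{open}{Open problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Resonance and sharp growth conditions for the wave equation with monotone damping and bounded forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the wave equation in a bounded open subset of $\re^{N}$, with a monotone damping $g(u_{t})$ that grows at least linearly and a forcing term that is bounded in $L^{2}$. The energy of solutions is known to stay bounded when the growth of $g$ does not exceed a critical rate. It is an old question whether this restriction can be removed. We show that it cannot.

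We obtain three results. For every $N\geq 3$ there are a smooth odd damping with $g'\geq 1$ and a small periodic forcing term for which all solutions are unbounded. For every $N\geq 2$, and for dampings that grow linearly on one half-line, the classical growth condition is necessary as well as sufficient. When it fails, resonance is generic, and the energy can grow at the largest possible rate along a sequence of times. Lastly, the exponent four in Haraux's ultimate energy bound cannot be lowered.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35B34, 35B40, 35B10, 35L71.
\end{abstract}

\section{Introduction}

This paper is about the long time behavior of solutions to
\begin{equation}
u_{tt}-\Delta u+g(u_{t})=f\quad\mbox{in }(0,+\infty)\times\Omega,
\qquad
u=0\quad\mbox{on }(0,+\infty)\times\partial\Omega,
\label{eqn:main}
\end{equation}
where $\Omega\subseteq\re^{N}$ is a nonempty bounded open set. We always assume that $g:\re\to\re$ is continuous and nondecreasing, that $g(0)=0$, and that for some $L\geq 1$
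\begin{equation}
|s|\leq L(1+|g(s)|)\qquad\forall s\in\re.
\label{hp:coercive}
\end{equation}
We write $\|\cdot\|$ for the norm of $L^{2}(\Omega)$. The size of the forcing term and the energy of a function $u$ are
\[
\nb{f}:=\operatorname*{ess\,sup}_{t>0}\|f(t)\|,
\qquad
E_{u}(t):=\tfrac12\|u_{t}(t)\|^{2}+\tfrac12\|\nabla u(t)\|^{2}.
\]
If $\nb{f}$ is finite, then either all solutions have bounded energy or none has. In the second case we say that $f$ is \emph{resonant}. A linear damping excludes resonance, and one would expect a stronger damping to do the same.

\paragraph{\textmd{\textit{Previous results}}}

The subject goes back to the works of G.~Prodi~\cite{prodi} on periodic solutions and of G.~Prouse~\cite{prouse} on bounded solutions. Prouse's method was extended by many authors, see~\cite{amerio-prouse,biroli,biroli-haraux,gallouet,haraux-87}. The outcome, with the quantitative estimate added by A.~Haraux, is the following.

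\begin{thmbibl}[{see~\cite[Theorem~3.1]{haraux-19} and Remark~\ref{rmk:A} below}]\label{thm:A}
Assume that either $N=1$, or there is a constant $C$ such that for all $s\in\re$
\begin{equation}
|g(s)|\leq
\begin{cases}
C\exp(Cs^{2}) & \mbox{if }N=2,\\
C\left(1+|s|^{(N+2)/(N-2)}\right) & \mbox{if }N\geq 3.
\end{cases}
\label{hp:growth}
\end{equation}
Then there is a constant $C'$, depending only on $g$ and $\Omega$, such that every solution to (\ref{eqn:main}) satisfies
\begin{equation}
\limsup_{t\to+\infty}E_{u}(t)\leq C'\left(1+\nb{f}^{4}\right).
\label{th:quartic}
\end{equation}
\end{thmbibl}

Assumption (\ref{hp:growth}) looks unnatural, because it bounds the damping from above, and there have been many attempts to avoid it. They led to results under additional conditions on $f$, such as bounds in stronger norms or anti-periodicity~\cite{haraux-85,haraux-89}. This history is told in~\cite[Section~5]{haraux-problems} under the name of the resonance problem. To our knowledge, no resonant forcing term was known for any damping satisfying (\ref{hp:coercive}). A second question, raised in~\cite[Remark~3.2]{haraux-19}, is whether the exponent four in (\ref{th:quartic}) can be optimal. For power-like dampings of subcritical growth the optimal exponent is two~\cite[Section~4]{haraux-19}.

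Our approach has an analogue in a paper on the linear equation $u''+cu'+Au=f$ by M.~Ghisi, C.~Giraudo, M.~Gobbino and A.~Haraux~\cite{GGGH}. In their Lemma~4.6 the time axis is split into $n$ disjoint windows, and during each window the forcing term acts on one mode only. Its norm therefore does not depend on $n$. On the other hand, each overdamped mode retains what it has received, and the response gains a factor of order $\sqrt{n}$. We call this device \emph{time sharing}. A related argument appears in Baillon's theorem on maximal regularity~\cite{baillon}.

\paragraph{\textmd{\textit{Our results}}}

Our construction for (\ref{eqn:main}) can be seen as a form of time sharing, with small regions of $\Omega$ in place of the modes. The forcing term pushes these regions down one after the other. While a region waits for its turn, a steep damping prevents it from moving back quickly. In this way the forcing term sustains a static deformation much larger than the one it could hold by itself.

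First, in Theorem~\ref{thm:tube} and Corollary~\ref{cor:examples} we show that (\ref{hp:growth}) cannot be dropped from Theorem~\ref{thm:A}. For every $N\geq 3$ there is an odd $g\in C^{\infty}(\re)$ with $g'\geq 1$ that admits arbitrarily small periodic resonant forcing terms. Moreover, given any two exponents $1\leq q<p$, in high dimension the same happens for an odd $g$ whose growth lies between $|s|^{q}$ and $|s|^{p}$.

Second, in Theorem~\ref{thm:quartic} the same construction gives periodic solutions, for a damping covered by Theorem~\ref{thm:A}, whose energy is at least a multiple of $\nb{f}^{4}/\log^{2}\nb{f}$. So the exponent in (\ref{th:quartic}) is optimal.

Third, we find the exact threshold. If $N\geq 2$ and $g$ grows linearly at $-\infty$, then resonance occurs \emph{if and only if} (\ref{hp:growth}) fails (Corollary~\ref{cor:iff}). In that case a generic periodic forcing term is resonant (Theorem~\ref{thm:generic}), and the elementary estimate $E_{u}(t)=O(t)$ is optimal (Theorem~\ref{thm:linear}). For example, this applies to $g(s)=s+\max\{s,0\}^{p}$ in dimension three whenever $p>5$.

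Our constructions do not apply to the odd powers $g(s)=a|s|^{p-1}s$, which are singled out in~\cite[Problem~5.1]{haraux-problems}. We make no claim about that special case.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:setting} collects the facts about weak solutions that we use, and introduces the oscillating functions on which all proofs are based. Section~\ref{sec:tube} contains the counterexamples and the optimality of (\ref{th:quartic}). Section~\ref{sec:threshold} is devoted to the exact threshold. In section~\ref{sec:open} we list some remaining questions.

\section{Weak solutions and staircase waves}\label{sec:setting}

\subsection{Functional setting}

We set $\Box:=\partial_{t}^{2}-\Delta$, and we write $\|\cdot\|_{-1}$ for the norm of $H^{-1}(\Omega)$ dual to $\|\nabla\cdot\|$. By a solution we mean a weak solution in the sense of the theory of maximal monotone operators.

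\begin{thmbibl}[{see~\cite{lions-strauss,brezis,haraux-87}}]\label{thm:B}
For every $f\in L^{1}_{\mathrm{loc}}([0,+\infty),L^{2}(\Omega))$ and all initial data in $H^{1}_{0}(\Omega)\times L^{2}(\Omega)$, problem (\ref{eqn:main}) has a unique solution
\[
u\in C^{0}([0,+\infty),H^{1}_{0}(\Omega))\cap C^{1}([0,+\infty),L^{2}(\Omega)).
\]
The functions $g(u_{t})$ and $g(u_{t})u_{t}$ are integrable in $(0,T)\times\Omega$ for every $T$, and the equation holds in the sense of distributions.

If $u$ and $\bar u$ are solutions with forcing terms $f$ and $\bar f$, and $z:=u-\bar u$, then for all $0\leq t_{0}\leq t_{1}$
\begin{gather}
E_{z}(t_{1})+\int_{t_{0}}^{t_{1}}\!\!\int_{\Omega}(g(u_{t})-g(\bar u_{t}))z_{t}
\leq E_{z}(t_{0})+\int_{t_{0}}^{t_{1}}\!\!\int_{\Omega}(f-\bar f)z_{t},
\label{est:diff}\\
\sqrt{2E_{z}(t_{1})}\leq\sqrt{2E_{z}(t_{0})}+\int_{t_{0}}^{t_{1}}\|f-\bar f\|.
\label{est:contr}
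\end{gather}
\end{thmbibl}

For strong solutions (\ref{est:diff}) is an identity (see~\cite{brezis-browder} for the duality product). Weak solutions are limits of strong ones in the energy space, locally uniformly in time. Thus (\ref{est:diff}) passes to the limit by Fatou's lemma, and the equation by Vitali's theorem. By mollification, Lipschitz functions with compact support in $\Omega$ are admissible test functions.

Assumption (\ref{hp:coercive}) gives $s^{2}\leq L^{2}+2Lg(s)s$. Hence (\ref{est:diff}) with $\bar u=0$ yields
\begin{equation}
E_{u}(T)+\frac12\int_{0}^{T}\!\!\int_{\Omega}g(u_{t})u_{t}\leq E_{u}(0)+L\left(\nb{f}^{2}+|\Omega|\right)T.
\label{est:apriori}
\end{equation}
In particular, if $\nb{f}$ is finite, then $E_{u}(T)$ and the integrals of $u_{t}^{2}$ and $|g(u_{t})|$ over $(0,T)\times\Omega$ are all $O(1+T)$.

\begin{rmk}\label{rmk:A}
Theorem~3.1 of~\cite{haraux-19} gives (\ref{th:quartic}) when $v\mapsto g(v)$ is monotone and continuous from $H^{1}_{0}(\Omega)$ to $H^{-1}(\Omega)$, and for suitable positive constants
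\[
\langle g(v),v\rangle\geq c\|v\|^{2}-C,
\qquad
\|g(v)\|_{-1}\leq C(1+\langle g(v),v\rangle).
\]
In the setting of Theorem~\ref{thm:A}, continuity follows from the inequalities of Sobolev or Trudinger~\cite{trudinger}, and the first estimate from (\ref{hp:coercive}). For the second one we use that
\[
|g(v)\varphi|\leq Mg(v)v+|\varphi|\left(|g(\varphi/M)|+|g(-\varphi/M)|\right).
\]
If $M$ is large, the same inequalities bound the integral of the last term on the unit ball of $H^{1}_{0}(\Omega)$.
\end{rmk}

\subsection{Staircase waves}

We fix a nondecreasing $\chi\in C^{\infty}(\re)$ that is equal to $0$ in $(-\infty,1/2]$ and to $1$ in $[1,+\infty)$, and we set $\psi:=1-\chi$.

For every $K\geq 4$ we choose a smooth $1$-periodic function $\sigma$ such that
\begin{equation}
0\leq\sigma\leq K,\qquad
\int_{0}^{1}\sigma=1,\qquad
\int_{0}^{1}\sigma^{2}\geq\frac{K}{2},\qquad
|\{\sigma\neq 0\}\cap[0,1]|\leq\frac{2}{K}.
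\label{defn:sigma}
\end{equation}
It is enough to mollify $K$ times the indicator function of $[0,1/K]+\mathbb{Z}$. Let $\Sigma$ be the periodic primitive of $1-\sigma$ with mean zero. We have $|\Sigma|\leq 1$ and $\int_{0}^{1}(1-\sigma)^{2}\leq K$.

Let $m\in C^{\infty}_{c}(\Omega)$ be nonnegative, let $\tau$ be smooth with $|\nabla\tau|=1$ near the support of $m$, and let $\omega$ be a positive integer. The \emph{staircase wave} with amplitude $m$ and phase $\tau$ is
\[
w(t,x):=\omega^{-1}m(x)\,\Sigma\bigl(\omega(t+\tau(x))\bigr).
\]
It is smooth and $1$-periodic in time, with mean zero. From now on $\sigma$ and $\Sigma$ are evaluated at $\omega(t+\tau(x))$. Since $|\nabla\tau|=1$, the terms of order $\omega$ in $\Box w$ cancel, and
\begin{equation}
w_{t}=m(1-\sigma),
\qquad
\Box w=-(2\nabla m\cdot\nabla\tau+m\Delta\tau)(1-\sigma)-\omega^{-1}\Sigma\,\Delta m.
\label{eqn:box}
\end{equation}
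This is the usual ansatz of geometric optics. Each point rises with velocity $m$ most of the time, and falls about $K$ times faster when a thin front crosses it.

To estimate norms at a fixed time we use that, if $b\geq 0$ is $1$-periodic and $J$ is an interval with $\omega|J|\geq 1$, then
\begin{equation}
\int_{J}b(\omega(t+s))\,ds\leq 2|J|\int_{0}^{1}b
\qquad\forall t\in\re.
\label{est:average}
\end{equation}

\section{Resonance by time sharing}\label{sec:tube}

In this section we consider dampings that are already large at some velocity $v$, and not much larger at the velocity $-Kv$.

\begin{thm}[Periodic resonance]\label{thm:tube}
Let $N\geq 3$. Assume that there are sequences $v_{k}\to+\infty$ and $K_{k}>0$ such that
\begin{equation}
|g(-K_{k}v_{k})|=O(g(v_{k}))
\label{hp:shelf}
\end{equation}
and
\begin{equation}
\frac{K_{k}}{g(v_{k})^{4/(N+1)}}\to+\infty\quad\mbox{if }N\geq 4,
\qquad
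\frac{K_{k}\sqrt{\log g(v_{k})}}{g(v_{k})}\to+\infty\quad\mbox{if }N=3.
\label{hp:long}
\end{equation}
Then for every $F>0$ there is a $1$-periodic $f\in C^{0}(\re,L^{2}(\Omega))$ with $\nb{f}\leq F$ such that every solution to (\ref{eqn:main}) satisfies
\[
\lim_{T\to+\infty}\frac1T\int_{0}^{T}\|\nabla u(t)\|\,dt=+\infty.
\]
In particular, $f$ is resonant and there is no periodic solution with finite energy.
\end{thm}

\begin{cor}[Examples]\label{cor:examples}
The conclusion of Theorem~\ref{thm:tube} holds in the following cases.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Odd damping).} For every $N\geq 3$, with a suitable odd $g\in C^{\infty}(\re)$ such that $g'\geq 1$.
\item \emph{(Two powers).} Whenever
\[
1\leq q<p,\qquad\frac1q-\frac1p>\frac{4}{N+1},
\]
with $g(s)=s^{p}$ for $s\geq 0$ and $g(s)=-|s|^{q}$ for $s\leq 0$.
\item \emph{(Odd damping between two powers).} For the same $N$, $p$, $q$, with a suitable odd $g$ such that $|s|^{q}\leq|g(s)|\leq|s|^{q}+2^{p+1}|s|^{p}$.
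\end{enumerate}
\end{cor}

The next statement concerns a damping to which Theorem~\ref{thm:A} applies.

\begin{thm}[Optimality of the exponent four]\label{thm:quartic}
Let $N\leq 2$ and $g(s)=s+e^{s}-1$. There is $c>0$ such that, for every large enough $F$, problem (\ref{eqn:main}) has a periodic solution $u$ whose forcing term satisfies $\nb{f}\leq F$, and
\[
\max_{t}E_{u}(t)\geq c\,\frac{F^{4}}{\log^{2}F}.
\]
\end{thm}

\subsection{Periodic solutions in a tube}

We write $x=(x_{1},x')$, and we omit $x'$ when $N=1$. The gain from time sharing is the factor $1/K$ in the following estimate.

\begin{lemma}\label{lemma:tube}
Let $0<r\leq\ell<1$, and assume that $Q:=\{|x_{1}|\leq\ell,\ |x'|\leq\ell\}$ is contained in $\Omega$. Given $v>0$ and $K\geq 4$, let $w$ be the staircase wave with phase $x_{1}$ and amplitude
\[
m(x):=v\,\psi(|x_{1}|/\ell)\,\psi(|x'|/r).
\]
Let $U\in H^{1}_{0}(\Omega)$ solve $\Delta U=g(m)$. Then $U+w$ is a $1$-periodic solution to (\ref{eqn:main}) with the continuous forcing term
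\begin{equation}
f:=\Box w+g(w_{t})-g(m),
\label{defn:f}
\end{equation}
which vanishes outside $Q$. If $\omega$ is large enough, then
\begin{equation}
\nb{f}^{2}\leq C\,\frac{r^{N-1}}{K}\left(g(v)^{2}+g(-Kv)^{2}+K^{2}v^{2}\right),
\label{est:f}
\end{equation}
where $C$ depends only on $N$ and $\ell$.
\end{lemma}

\begin{proof}
Since $U$ does not depend on time, $U+w$ is a strong solution with forcing term (\ref{defn:f}).

Where $\sigma=0$ we have $w_{t}=m$, and hence $g(w_{t})=g(m)$. Elsewhere $-Kv\leq w_{t}\leq m\leq v$, so that $|g(w_{t})-g(m)|\leq g(v)+|g(-Kv)|$. By (\ref{defn:sigma}) and (\ref{est:average}), at each time the part of the support of $m$ where $\sigma\neq 0$ has measure at most $Cr^{N-1}/K$. This accounts for the first two terms in (\ref{est:f}).

By (\ref{eqn:box}) we have $\Box w=-2(1-\sigma)\partial_{1}m-\omega^{-1}\Sigma\Delta m$. Since $|\partial_{1}m|\leq Cv$, the squared norm of the first term is at most $Cr^{N-1}Kv^{2}$, again by (\ref{est:average}). The second term tends to zero uniformly as $\omega\to+\infty$.
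\end{proof}

\subsection{Proof of Theorem~\ref{thm:tube}}

\paragraph{\textmd{\textit{One tube}}}

Let $Q$ be a cylinder as in Lemma~\ref{lemma:tube}, up to a translation. We claim that the parameters can be chosen so that $\nb{f}$ is as small as we wish, and the ratio
\begin{equation}
\frac{1}{\|\nabla\varphi\|}\int_{\Omega}g(m)\varphi
\label{defn:ratio}
\end{equation}
is as large as we wish for some Lipschitz function $\varphi\geq 0$ supported in $Q$.

We take $v=v_{k}$ and $K=K_{k}$. From (\ref{hp:coercive}), (\ref{hp:shelf}) and (\ref{hp:long}) we deduce that $g(v)\to+\infty$, $K\to+\infty$ and $Kv=O(g(v))$ as $k\to+\infty$. Given $\ep>0$, we define $r$ by
\[
r^{N-1}=\ep K/g(v)^{2}.
\]
Then $r^{N-1}\leq 1/g(v)$ for large $k$, and in particular $r\to 0$. Moreover (\ref{est:f}) gives $\nb{f}^{2}\leq C\ep$, with $C$ independent of $\ep$ and $k$.

We set $\varphi:=\psi(|x_{1}|/\ell)\,\varphi_{0}(|x'|)$, where
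\[
\varphi_{0}(s):=\psi(s/r)\quad\mbox{if }N\geq 4,
\qquad
\varphi_{0}(s):=\min\left\{1,\frac{\log_{+}(\ell/s)}{\log(\ell/r)}\right\}\quad\mbox{if }N=3.
\]
For small $r$, the quantity $\|\nabla\varphi\|^{2}$ is at most $Cr^{N-3}$ if $N\geq 4$, and at most $C/\log(1/r)$ if $N=3$. In the set $\{|x_{1}|\leq\ell/2,\ |x'|\leq r/2\}$ we have $\varphi=1$ and $m=v$, so that $\int g(m)\varphi\geq c\,g(v)r^{N-1}$. Therefore the square of (\ref{defn:ratio}) is at least
\begin{align*}
c\,g(v)^{2}r^{N+1}&=c_{\ep}\left(K^{N+1}/g(v)^{4}\right)^{1/(N-1)} && \mbox{if }N\geq 4,\\
c\,g(v)^{2}r^{4}\log(1/r)&\geq c_{\ep}K^{2}g(v)^{-2}\log g(v) && \mbox{if }N=3.
\end{align*}
Both expressions tend to $+\infty$ by (\ref{hp:long}), and the claim is proved.

\paragraph{\textmd{\textit{Infinitely many tubes}}}

We choose pairwise disjoint closed cylinders $Q_{j}\subseteq\Omega$, for $j\geq 1$. In each of them the claim provides $m_{j}$, $w_{j}$, $U_{j}$, $f_{j}$ and $\varphi_{j}$ such that $\nb{f_{j}}\leq 2^{-j}F$ and the ratio (\ref{defn:ratio}) is at least $j$. We set $f:=\sum_{j}f_{j}$, and we consider any solution $u$ with this forcing term.

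The $w_{j}$ have disjoint supports and $g(0)=0$. Hence $u^{n}:=\sum_{j\leq n}(U_{j}+w_{j})$ is a solution with forcing term $\sum_{j\leq n}f_{j}$, and $u^{n}_{t}$ vanishes in $Q_{i}$ for $i>n$. Let us fix $j$, write $w$ for $w_{j}$, and set
\[
\mathcal{D}:=(g(u_{t})-g(w_{t}))(u_{t}-w_{t})\geq 0.
\]
For every $n\geq j$, from (\ref{est:diff}) and (\ref{est:apriori}) we obtain that
\[
\int_{0}^{T}\!\!\int_{Q_{j}}\mathcal{D}
\leq E_{u-u^{n}}(0)+2^{-n}F\int_{0}^{T}\|u_{t}\|
\leq E_{u-u^{n}}(0)+C2^{-n}(1+T),
\]
with $C$ independent of $n$ and $T$. Letting first $T\to+\infty$, and then $n\to+\infty$, we find that $T^{-1}\int_{0}^{T}\int_{Q_{j}}\mathcal{D}\to 0$.

For all real $a$, $b$ and all $\ep>0$ we have
\[
g(a)\geq g(b-\ep)-\ep^{-1}(g(a)-g(b))(a-b),
\]
as one checks separately for $a\geq b-\ep$ and for $a<b-\ep$. We apply this with $a=u_{t}$ and $b=w_{t}$. Since $w_{t}$ is bounded and $g$ is continuous, letting $\ep\to 0$ at the end we deduce that
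\begin{equation}
\liminf_{T\to+\infty}\frac1T\int_{0}^{T}\!\!\int_{\Omega}(g(u_{t})-g(w_{t}))\varphi_{j}\geq 0.
\label{est:liminf}
\end{equation}

In $Q_{j}$ we have $f=f_{j}$. Thus, testing the equation with $\varphi_{j}$ and recalling (\ref{defn:f}), we get
\[
\int_{0}^{T}\!\!\int_{\Omega}(g(u_{t})-g(w_{t}))\varphi_{j}+T\int_{\Omega}g(m_{j})\varphi_{j}
=-\left[\int_{\Omega}(u_{t}-w_{t})\varphi_{j}\right]_{0}^{T}-\int_{0}^{T}\!\!\int_{\Omega}\nabla(u-w)\cdot\nabla\varphi_{j}.
\]
The bracket is $O(\sqrt{T})$ by (\ref{est:apriori}). The contribution of $w$ to the last integral is bounded, because $w$ is periodic with mean zero. Dividing by $T$ and using (\ref{est:liminf}), we conclude that
\[
\liminf_{T\to+\infty}\frac1T\int_{0}^{T}\|\nabla u\|\geq\frac{1}{\|\nabla\varphi_{j}\|}\int_{\Omega}g(m_{j})\varphi_{j}\geq j.
\]
Since $j$ is arbitrary, the proof is complete.\qed

\subsection{Proof of Corollary~\ref{cor:examples}}

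\paragraph{\textmd{\textit{Statement (1)}}}

We set $v_{1}:=2$, $G_{k}:=\exp(v_{k}^{3})$ and $v_{k+1}:=2G_{k}$. Let $g$ be the odd function such that
\[
g(s)=s+\sum_{k\geq 1}G_{k}\,\chi(s/v_{k})\qquad\forall s\geq 0.
\]
It is smooth and $g'\geq 1$. For $s\leq G_{k}$ the terms with index larger than $k$ vanish, and hence $G_{k}\leq g(v_{k})\leq g(G_{k})\leq 3G_{k}$. Thus (\ref{hp:shelf}) holds with $K_{k}:=G_{k}/v_{k}$. The quantities in (\ref{hp:long}) are of order $G_{k}^{(N-3)/(N+1)}/v_{k}$ and $\sqrt{v_{k}}$, respectively, and both diverge.

\paragraph{\textmd{\textit{Statement (2)}}}

The assumption forces $N\geq 4$. We take any $v_{k}\to+\infty$ and $K_{k}:=v_{k}^{p/q-1}$. Then $|g(-K_{k}v_{k})|=g(v_{k})=v_{k}^{p}$, and (\ref{hp:long}) reduces to $p/q-1>4p/(N+1)$.

\paragraph{\textmd{\textit{Statement (3)}}}

We set $v_{1}:=2$, $v_{k+1}:=2v_{k}^{p/q}$ and $K_{k}:=v_{k}^{p/q-1}$. Let $g$ be the odd function equal to $s^{q}+\sum_{k}v_{k}^{p}\chi(s/v_{k})$ for $s\geq 0$. Only the terms with $v_{k}<2s$ contribute, and their sum is at most $2(2s)^{p}$. Moreover $v_{k}^{p}\leq g(v_{k})\leq g(K_{k}v_{k})\leq 3v_{k}^{p}$, so that we can conclude as in statement~(2).\qed

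\subsection{Proof of Theorem~\ref{thm:quartic}}

We apply Lemma~\ref{lemma:tube} in a fixed cylinder, with $r=\ell$, with $v$ large, and with $K=e^{v}/v$. From (\ref{est:f}) we obtain that $\nb{f}^{2}\leq Cve^{v}$. We choose $v$ so that $Cve^{v}=F^{2}$, and hence $v\leq 2\log F$ when $F$ is large.

The function $g(m)$ is nonnegative, and it is at least $e^{v}$ in a fixed open set. Therefore $\|\nabla U\|=\|g(m)\|_{-1}\geq ce^{v}$. Since $U$ is the time average of the solution $u=U+w$, it follows that
\[
\max_{t}E_{u}(t)\geq\frac12\|\nabla U\|^{2}\geq\frac{c^{2}}{2}e^{2v}=\frac{c^{2}}{2C^{2}}\cdot\frac{F^{4}}{v^{2}},
\]
as required.\qed

\section{The exact threshold for one-sided dampings}\label{sec:threshold}

In this section $N\geq 2$, and $g$ grows linearly at $-\infty$. Increasing $L$ if needed, we assume that
\begin{equation}
|g(s)|\leq L(1+|s|)\qquad\forall s\leq 0.
\label{hp:linear}
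\end{equation}
The symmetric case is obtained by changing $u$ into $-u$. Under (\ref{hp:linear}), the growth condition (\ref{hp:growth}) fails exactly when
\begin{equation}
\limsup_{s\to+\infty}\frac{\log g(s)}{s^{2}}=+\infty\quad\mbox{if }N=2,
\qquad
\limsup_{s\to+\infty}\frac{g(s)}{s^{(N+2)/(N-2)}}=+\infty\quad\mbox{if }N\geq 3.
\label{hp:super}
\end{equation}

\begin{thm}[Generic resonance]\label{thm:generic}
Assume (\ref{hp:linear}) and (\ref{hp:super}). Let $X$ be a closed subspace of $L^{\infty}((0,+\infty),L^{2}(\Omega))$ that contains all continuous $1$-periodic functions with values in $L^{2}(\Omega)$. Let $\lambda:[0,+\infty)\to[1,+\infty)$ be nondecreasing, with $\lambda(t)=o(t)$ as $t\to+\infty$.

Then, for every $f$ in a dense $G_{\delta}$ subset of $X$, all solutions to (\ref{eqn:main}) satisfy
\[
\limsup_{t\to+\infty}\frac{E_{u}(t)}{\lambda(t)}=+\infty.
\]
\end{thm}

One can take as $X$ the whole space, the space of almost periodic functions, or the space of continuous $1$-periodic functions. In the whole space one can also reach the linear growth allowed by (\ref{est:apriori}).

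\begin{thm}[Maximal growth]\label{thm:linear}
Assume (\ref{hp:linear}) and (\ref{hp:super}). There is $c>0$, depending only on $\Omega$ and $L$, with the following property. For every $F>0$ there is $f$ with $\nb{f}\leq F$ such that all solutions to (\ref{eqn:main}) satisfy
\[
\limsup_{t\to+\infty}\frac{E_{u}(t)}{t}\geq cF^{2}.
\]
\end{thm}

Combining Theorem~\ref{thm:A} and Theorem~\ref{thm:generic} we obtain the announced characterization.

\begin{cor}[Necessary and sufficient condition]\label{cor:iff}
If $N\geq 2$ and $g$ satisfies (\ref{hp:linear}), then the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item No forcing term with $\nb{f}<+\infty$ is resonant.
\item No $1$-periodic forcing term in $C^{0}(\re,L^{2}(\Omega))$ is resonant.
\item The growth condition (\ref{hp:growth}) holds.
\end{enumerate}
\end{cor}

\subsection{Storing energy during one time window}

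To reach the critical growth we replace the plane fronts of section~\ref{sec:tube} with spherical ones. They are created at a fixed distance from a point, they travel inward feeling only a linear damping, and they give their energy to a tiny ball. The absorption of focusing waves by a nonlinear damping was studied by Joly, M\'etivier and Rauch~\cite{JMR}. Here the point is that a fixed fraction of the absorbed energy is stored.

\begin{prop}\label{prop:window}
Assume (\ref{hp:linear}) and (\ref{hp:super}). There is $c_{0}>0$, depending only on $\Omega$ and $L$, such that for all $F>0$ and $G>0$ there is $T_{0}$ with the following property.

Let $I=[t_{0},t_{0}+T]$, where $t_{0}\geq 0$ and $T\geq T_{0}$ is an integer. Let $\bar u$ be a solution with forcing term $\bar f$, and assume that
\begin{equation}
\int_{I}\int_{\Omega}(1+|g(\bar u_{t})|)\leq GT.
\label{hp:G}
\end{equation}
Then there is a smooth $1$-periodic $h$, with $\nb{h}\leq F$, such that every solution $u$ whose forcing term is equal to $\bar f+h$ in $I$ satisfies
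\[
\max_{t\in I}E_{u-\bar u}(t)\geq c_{0}F^{2}T.
\]
\end{prop}

The damping enters the proof only through the following inequality.

\begin{lemma}\label{lemma:pointwise}
Assume (\ref{hp:linear}). If $v>0$, $0\leq\zeta\leq g(v)/2$ and $\gamma\geq 0$, then for all real $a$ and $b$
\[
\zeta(a-b)-(g(a)-g(b))(a-b+\gamma)\leq\zeta v+L\gamma^{2}+3L^{2}(\zeta+\gamma)(1+|g(b)|).
\]
\end{lemma}

\begin{proof}
Let $R$ be the left-hand side. We can assume that $R>0$.

If $a\geq b$, then $R\leq(\zeta-g(a)+g(b))(a-b)$. Hence $g(a)<g(b)+\zeta$ and $R\leq\zeta(a-b)$. If $a>v$, then $\zeta\leq g(a)/2$, so that $g(a)<2g(b)$, and (\ref{hp:coercive}) gives $a\leq L(1+2|g(b)|)$. Since also $-b\leq L(1+|g(b)|)$, in any case $a-b\leq v+3L(1+|g(b)|)$.

If $a<b$, then $R\leq(g(b)-g(a))(a-b+\gamma)$. Hence $a>b-\gamma$, and by (\ref{hp:linear})
\[
R\leq\gamma\bigl(g(b)-g(b-\gamma)\bigr)\leq\gamma\bigl(|g(b)|+L(1+|b|+\gamma)\bigr).
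\]
We conclude by applying (\ref{hp:coercive}) to $|b|$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:window}}

We fix $\ell\leq 1/(64L)$ and a ball $B(x_{*},3\ell)\subseteq\Omega$. In this proof $C$, $C_{1}$, $C_{2}$ and $c$ are positive constants that depend only on $\Omega$ and $L$.

\paragraph{\textmd{\textit{The focusing wave}}}

Let $x_{0}\in B(x_{*},\ell)$, $\theta\in[0,1]$, $0<r\leq\ell^{2}$, $\mu>0$ and $K\geq 4$. We set $\rho:=|x-x_{0}|$, $\nu:=(N-1)/2$, and
\[
P:=s_{N}K\mu^{2}r^{N-1},
\]
where $s_{N}$ is the area of the unit sphere of $\re^{N}$. Let $w$ be the staircase wave with phase $\tau=\rho+\theta$ and amplitude
\[
m:=\mu\,(r/\rho)^{\nu}\chi(\rho/r)\,\psi(\rho/\ell).
\]
Since $\Delta\tau=2\nu/\rho$, we have $2\nabla m\cdot\nabla\tau+m\Delta\tau=(\xi-\tilde\xi)/K$, where
\[
\xi:=\frac{2K\mu}{r}\left(\frac{r}{\rho}\right)^{\nu}\chi'(\rho/r),
\qquad
\tilde\xi:=\frac{2K\mu}{\ell}\left(\frac{r}{\rho}\right)^{\nu}\chi'(\rho/\ell).
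\]
The function $\xi$ is supported in $\{r/2\leq\rho\leq r\}$. In polar coordinates one finds that
\begin{gather}
0\leq\xi\leq\frac{CP}{\mu r^{N}},\qquad
\int_{\Omega}\xi\leq\frac{C_{1}P}{\mu},\qquad
\int_{\Omega}\xi m=P,
\label{est:xi}\\
K\|m\|^{2}\leq\ell P,\qquad\|\nabla m\|^{2}\leq C\mu^{2}r^{N-2}.
\label{est:m}
\end{gather}
We define
\begin{equation}
h:=\Box w+\frac{\xi}{K}(1-\sigma)=\frac{\tilde\xi}{K}(1-\sigma)-\omega^{-1}\Sigma\,\Delta m,
\label{defn:h}
\end{equation}
where the second equality is (\ref{eqn:box}). We take $\omega\geq 1/\ell$ so large that $\|\Delta m\|^{2}+\|\nabla m\|^{2}\leq\omega^{2}P$. Applying (\ref{est:average}) in the variable $\rho$, we obtain that
\begin{equation}
\nb{h}^{2}\leq C_{2}P,\qquad E_{w}(t)\leq CP\quad\forall t\in\re.
\label{est:h}
\end{equation}

\paragraph{\textmd{\textit{Choice of the parameters}}}

We prescribe $P:=F^{2}/C_{2}$, so that $\nb{h}\leq F$, and we set $\delta:=\sqrt{P/T}$. For a large number $v$ we define
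\[
\mu:=32C_{1}v,\qquad
r:=\begin{cases}\exp(-\mu^{2}/\delta^{2}) & \mbox{if }N=2,\\ (\delta/\mu)^{2/(N-2)} & \mbox{if }N\geq 3,\end{cases}
\qquad
K:=\frac{P}{s_{N}\mu^{2}r^{N-1}}.
\]
Let $v\to+\infty$ with $P$ and $T$ fixed. Then $r\to 0$ and $K\to+\infty$. By (\ref{est:xi}), the maximum of $\xi$ is $O(v^{(N+2)/(N-2)})$ if $N\geq 3$, and its logarithm is $O(v^{2})$ if $N=2$. Thanks to (\ref{hp:super}), there are arbitrarily large values of $v$ for which
\begin{equation}
\xi\leq g(v)/2\quad\mbox{in }\Omega.
\label{est:key}
\end{equation}
We take $v$ among these values. This is the only point where (\ref{hp:super}) is used.

We also need a Lipschitz function $\kappa$ of $x-x_{0}$, supported in $\{\rho\leq 2\ell\}$, such that
\begin{equation}
\kappa\geq m,\qquad\|\nabla\kappa\|\leq C\delta.
\label{est:kappa}
\end{equation}
If $N\geq 3$ we take $\kappa:=m$, and we use (\ref{est:m}). If $N=2$ we take
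\[
\kappa:=4\mu\min\left\{1,\frac{\log_{+}(2\ell/\rho)}{\log(2\ell/r)}\right\}.
\]
In this case $\|\nabla\kappa\|^{2}=32\pi\mu^{2}/\log(2\ell/r)\leq C\delta^{2}$, because $r\leq\ell^{2}$. The inequality $\kappa\geq m$ is clear for $\rho\leq r$ and for $\rho\geq\ell$. In between it follows from
\[
\frac{\log(2\ell/r)}{\log(2\ell/\rho)}\leq 1+2\log(\rho/r)\leq 4\sqrt{\rho/r}.
\]

Finally, we claim that
\begin{equation}
\|\xi\|_{-1}\leq CP/\delta.
\label{est:xi-1}
\end{equation}
If $N\geq 3$, this follows from (\ref{est:xi}) and the embedding of $L^{2N/(N+2)}(\Omega)$ in $H^{-1}(\Omega)$. If $N=2$ and $\varphi\in H^{1}_{0}(\Omega)$, we extend $\varphi$ by zero and we integrate along rays. The Cauchy--Schwarz inequality shows that the mean of $|\varphi|$ on each circle $\{\rho=s\}$ with $r/2\leq s\leq r$ is at most $C\sqrt{\log(1/r)}\,\|\nabla\varphi\|$. Hence $\|\xi\|_{-1}\leq CP\sqrt{\log(1/r)}/\mu$, which is (\ref{est:xi-1}).

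\paragraph{\textmd{\textit{Comparison with the wave}}}

Let $u$ be as in the statement. We set
\[
z:=u-\bar u,\qquad D:=g(u_{t})-g(\bar u_{t}),\qquad y:=z-w,\qquad Y:=\max_{t\in I}\sqrt{2E_{y}(t)}.
\]
In $I\times\Omega$ we have $\Box z+D=h$. Hence, by (\ref{defn:h}),
\begin{equation}
\Box y+D=\frac{\xi}{K}(1-\sigma)=\zeta-\left(1-\frac1K\right)\xi,
\qquad\mbox{where }\zeta:=\xi\left(1-\frac{\sigma}{K}\right)\in[0,\xi].
\label{eqn:y}
\end{equation}
Testing the equation for $z$ with the smooth function $w_{t}$ gives
\[
\frac{d}{dt}\int_{\Omega}(z_{t}w_{t}+\nabla z\cdot\nabla w)=\int_{\Omega}\bigl((h-D)w_{t}+z_{t}\Box w\bigr).
\]
Combining this with (\ref{est:diff}) and with $E_{w}'=\int w_{t}\Box w$, we obtain the energy inequality for (\ref{eqn:y}), namely
\[
E_{y}(t_{0}+T)-E_{y}(t_{0})\leq\int_{I}\int_{\Omega}\left(\frac{\xi}{K}(1-\sigma)-D\right)y_{t}.
\]
To this inequality we add equation (\ref{eqn:y}) tested with $\kappa$. The term $\xi\kappa(1-\sigma)/K$ has zero integral over $I$, because $T$ is an integer. Setting
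\[
\Psi(t):=E_{y}(t)+\int_{\Omega}y_{t}\kappa+\left(1-\frac1K\right)\int_{\Omega}\xi y,
\]
we find that
\begin{equation}
\Psi(t_{0}+T)-\Psi(t_{0})+\int_{I}\int_{\Omega}\nabla y\cdot\nabla\kappa
\leq\int_{I}\int_{\Omega}\bigl(\zeta y_{t}-D(y_{t}+\kappa)\bigr).
\label{est:Psi}
\end{equation}

Now $y_{t}=z_{t}+m(\sigma-1)$, and therefore $y_{t}+\kappa=z_{t}+\gamma$, where
\[
\gamma:=m\sigma+\kappa-m\geq 0.
\]
By (\ref{defn:sigma}), the time average of $(1-\sigma/K)(\sigma-1)$ is $(1-\int_{0}^{1}\sigma^{2})/K\leq-1/4$. Thus (\ref{est:xi}) gives
\[
\int_{I}\int_{\Omega}\zeta m(\sigma-1)\leq-\frac{PT}{4}.
\]
We estimate the left-hand side of (\ref{est:Psi}) by means of (\ref{est:kappa}), (\ref{est:xi-1}) and Poincar\'e's inequality. Since $P/\delta=T\delta=\sqrt{PT}$, we arrive at
\begin{equation}
\frac{PT}{4}\leq\frac{Y^{2}}{2}+CY\sqrt{PT}+\mathcal{R},
\qquad
\mathcal{R}:=\int_{I}\int_{\Omega}\bigl(\zeta z_{t}-D(z_{t}+\gamma)\bigr).
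\label{est:main}
\end{equation}

\paragraph{\textmd{\textit{Estimate of the remainder}}}

Because of (\ref{est:key}), we can apply Lemma~\ref{lemma:pointwise} with $a=u_{t}$ and $b=\bar u_{t}$. We obtain that
\begin{equation}
\mathcal{R}\leq vT\int_{\Omega}\xi+L\int_{I}\int_{\Omega}\gamma^{2}+3L^{2}\int_{I}\int_{\Omega}(\xi+\gamma)(1+|g(\bar u_{t})|).
\label{est:R}
\end{equation}
The right-hand side no longer depends on $u$. We estimate its three terms separately.
\begin{itemize}
\item The first one is at most $PT/32$, by (\ref{est:xi}) and the choice of $\mu$.

\item Since $\gamma\leq m\sigma+\kappa$, from (\ref{est:m}) and (\ref{est:kappa}) we see that the second one is at most
\[
2LT\left(K\|m\|^{2}+\|\kappa\|^{2}\right)\leq 2L\ell PT+CP.
\]
This does not exceed $PT/16$ if $T_{0}$ is large.

\item We average the third one over $\theta\in[0,1]$ and $x_{0}\in B(x_{*},\ell)$. The average of $\gamma$ in $\theta$ is $\kappa$, and both $\xi$ and $\kappa$ are functions of $x-x_{0}$. By Fubini's theorem and (\ref{hp:G}), the result is at most
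\[
CGT\int_{\Omega}(\xi+\kappa)\leq CGT\left(\frac{P}{\mu}+\sqrt{\frac{P}{T}}\right).
\]
This does not exceed $PT/32$ if $T_{0}$ and $v$ are large in terms of $F$ and $G$. We fix $\theta$ and $x_{0}$ so that the third term is not larger than its average.
\end{itemize}
With these choices $h$ is determined, and $\mathcal{R}\leq PT/8$ for every admissible $u$.

\paragraph{\textmd{\textit{Conclusion}}}

From (\ref{est:main}) it now follows that $Y\geq c\sqrt{PT}$. By (\ref{est:h}),
\[
\max_{t\in I}\sqrt{2E_{z}(t)}\geq c\sqrt{PT}-C\sqrt{P}\geq\frac{c}{2}\sqrt{PT}
\]
if $T_{0}$ is large. Since $P=F^{2}/C_{2}$, this completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:generic}}

Let $u_{f}$ be the solution with forcing term $f$ and null initial data. For every positive integer $n$ we set
\[
X_{n}:=\{f\in X:\ E_{u_{f}}(t)\leq n\lambda(t)\mbox{ for all }t\geq 0\}.
\]
This set is closed by (\ref{est:contr}). We claim that its interior is empty.

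Let $\bar f\in X_{n}$ and $F>0$. By (\ref{est:apriori}) there is $G$ such that $\bar u:=u_{\bar f}$ satisfies (\ref{hp:G}) in $I=[0,T]$ for every $T\geq 1$. We choose an integer $T\geq T_{0}$ with $4n\lambda(T)<c_{0}F^{2}T$, and we consider the function $h\in X$ given by Proposition~\ref{prop:window}. If $\bar f+h$ belonged to $X_{n}$, then the energy of $u_{\bar f+h}-\bar u$ would be at most $4n\lambda(T)$ in $I$, which is impossible. Since $\nb{h}\leq F$, the claim follows.

By Baire's theorem, the complement of $\bigcup_{n}X_{n}$ is a dense $G_{\delta}$. For $f$ in this set the conclusion holds for $u_{f}$, and by (\ref{est:contr}) it holds for every other solution.\qed

\subsection{Proof of Theorem~\ref{thm:linear}}

As in~\cite{GGGH}, we use disjoint windows whose lengths form a geometric sequence. For every large $k$ we apply Proposition~\ref{prop:window} with $\bar u=0$, $\bar f=0$, $G=|\Omega|$ and $I_{k}=[2^{k},2^{k+1}]$. Let $h_{k}$ be the resulting function. We set $f:=h_{k}$ in $[2^{k},2^{k+1})$, and $f:=0$ before the first window.

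Only one $h_{k}$ acts at any given time, and hence $\nb{f}\leq F$. For every solution and every large $k$ there is $t_{k}\in I_{k}$ such that $E_{u}(t_{k})\geq c_{0}F^{2}2^{k}\geq c_{0}F^{2}t_{k}/2$.\qed

\section{Future perspectives and open problems}\label{sec:open}

In dimension two our resonant dampings are not odd. The tubes of section~\ref{sec:tube} do not help there, because a segment has positive capacity in the plane.

\begin{open}
Let $N=2$. Is there an odd damping satisfying (\ref{hp:coercive}) that admits a resonant forcing term?
\end{open}

For the damping with two different powers, Corollary~\ref{cor:examples} gives resonance when $1/q-1/p>4/(N+1)$. If $q=1$ and $N\geq 3$, Corollary~\ref{cor:iff} shows that the exact condition is $1/q-1/p>4/(N+2)$.

\begin{open}
Find all pairs $1<q<p$ for which this damping admits a resonant forcing term.
\end{open}

Theorem~\ref{thm:linear} gives linear growth only along a sequence of times.

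\begin{open}
Under (\ref{hp:linear}) and (\ref{hp:super}), is there $f$ with $\nb{f}<+\infty$ such that $E_{u}(t)\geq ct$ for some $c>0$ and all large $t$?
\end{open}

Lastly, our forcing terms are large on thin sets.

\begin{open}
Can a forcing term in $L^{\infty}((0,+\infty)\times\Omega)$ be resonant?
\end{open}

\begin{thebibliography}{99}

\bibitem{amerio-prouse} L.~Amerio, G.~Prouse, Uniqueness and almost-periodicity theorems for a non linear wave equation, \emph{Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur.} (8) \textbf{46} (1969), 1--8.

\bibitem{baillon} J.-B.~Baillon, Caract\`ere born\'e de certains g\'en\'erateurs de semi-groupes lin\'eaires dans les espaces de Banach, \emph{C. R. Acad. Sci. Paris S\'er. A-B} \textbf{290} (1980), A757--A760.

\bibitem{biroli} M.~Biroli, Bounded or almost periodic solution of the non linear vibrating membrane equation, \emph{Ricerche Mat.} \textbf{22} (1973), 190--202.

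\bibitem{biroli-haraux} M.~Biroli, A.~Haraux, Asymptotic behavior for an almost periodic, strongly dissipative wave equation, \emph{J. Differential Equations} \textbf{38} (1980), 422--440.

\bibitem{brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{brezis-browder} H.~Brezis, F.~E.~Browder, A property of Sobolev spaces, \emph{Comm. Partial Differential Equations} \textbf{4} (1979), 1077--1083.

\bibitem{gallouet} T.~Gallou\"et, Sur les injections entre espaces de Sobolev et espaces d'Orlicz et application au comportement \`a l'infini pour des \'equations des ondes semi-lin\'eaires, \emph{Portugal. Math.} \textbf{42} (1983/84), 97--112.

\bibitem{GGGH} M.~Ghisi, C.~Giraudo, M.~Gobbino, A.~Haraux, Sharp ultimate velocity bounds for the general solution of some linear second order evolution equation with damping and bounded forcing, arXiv:2003.11579.

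\bibitem{haraux-85} A.~Haraux, Nonresonance for a strongly dissipative wave equation in higher dimensions, \emph{Manuscripta Math.} \textbf{53} (1985), 145--166.

\bibitem{haraux-87} A.~Haraux, Semi-linear hyperbolic problems in bounded domains, \emph{Math. Rep.} \textbf{3} (1987), 1--281.

\bibitem{haraux-89} A.~Haraux, Anti-periodic solutions of some nonlinear evolution equations, \emph{Manuscripta Math.} \textbf{63} (1989), 479--505.

\bibitem{haraux-problems} A.~Haraux, Some simple problems for the next generations, arXiv:1512.06540.

\bibitem{haraux-19} A.~Haraux, On the ultimate energy bound of solutions to some forced second order evolution equations with a general nonlinear damping operator, \emph{Tunis. J. Math.} \textbf{1} (2019), 59--72. Numbering as in arXiv:1708.07639.

\bibitem{JMR} J.-L.~Joly, G.~M\'etivier, J.~Rauch, Focusing at a point and absorption of nonlinear oscillations, \emph{Trans. Amer. Math. Soc.} \textbf{347} (1995), 3921--3969.

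\bibitem{lions-strauss} J.-L.~Lions, W.~A.~Strauss, Some non-linear evolution equations, \emph{Bull. Soc. Math. France} \textbf{93} (1965), 43--96.

\bibitem{prodi} G.~Prodi, Soluzioni periodiche di equazioni a derivate parziali di tipo iperbolico non lineari, \emph{Ann. Mat. Pura Appl.} (4) \textbf{42} (1956), 25--49.

\bibitem{prouse} G.~Prouse, Soluzioni limitate dell'equazione delle onde non omogenea con termine dissipativo quadratico, \emph{Ricerche Mat.} \textbf{14} (1965), 41--48.

\bibitem{trudinger} N.~S.~Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} \textbf{17} (1967), 473--483.

\end{thebibliography}

\end{document}
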